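\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{\textbf{Cyclic bases}\\
\textbf{of zero-curvature representations:}\\
\textbf{holonomy, completeness and nonintegrability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every zero-curvature representation (ZCR) of a $(1+1)$-dimensional
evolution system, we prove that the cyclic basis spans the holonomy algebra,
and that the closure equations determine the ZCR up to a gauge transformation
and a choice of representation of this algebra. Equivalence, reducibility and
removability of parameters can therefore be decided without solving
differential equations. We also prove that a generic scalar equation of high
order in a continual class has no ZCRs besides those induced by the ZCR of
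the class, and is not integrable. It follows that every finite-dimensional Lie
algebra classifies the ZCRs of some polynomial evolution equation.
\end{abstract}

\section{Introduction}

A zero-curvature representation (ZCR) of an evolution system
\begin{equation}
u^\alpha_t=f^\alpha(x,t,u,u_1,u_2,\ldots),\quad\alpha=1,\ldots,s,
\label{sys}
\end{equation}
is a pair of $n\times n$ matrices $X$ and $T$ such that
\begin{equation}
D_tX-DT+[X,T]=0. \label{zcr}
\end{equation}
Here $u^\alpha_j$ is the $j$th $x$-derivative of $u^\alpha$, all functions
depend on $x$, $t$ and finitely many $u^\alpha_j$, and $D$ and $D_t$ are the
total derivatives in $x$ and $t$ on solutions of (\ref{sys}). Two ZCRs are
equivalent if they are connected by a gauge transformation
\begin{equation}
X'=GXG^{-1}+(DG)G^{-1},\quad T'=GTG^{-1}+(D_tG)G^{-1}. \label{gau}
\end{equation}
The operators $\nabla=D-[X,\,\cdot\,]$ and $\nabla_t=D_t-[T,\,\cdot\,]$
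commute. The characteristic matrices of Marvan \cite{Mar1} and Sakovich
\cite{Sak1},
\begin{equation}
C_\alpha=\sum_j(-\nabla)^j\frac{\partial X}{\partial u^\alpha_j},
\end{equation}
are conjugated by $G$ under (\ref{gau}), and so are all $\nabla^kC_\alpha$.
Go through the sequence $C_1,\ldots,C_s,\nabla C_1,\ldots,\nabla C_s,\ldots$
and keep each matrix that is linearly independent of the preceding ones, with
scalar functions as coefficients. The result is the \emph{cyclic basis}
$E_1,\ldots,E_N$, formed by the matrices $\nabla^kC_\alpha$ with
$k<N_\alpha$. The decompositions of $\nabla^{N_\alpha}C_\alpha$ over it are
the \emph{closure equations}, and their coefficients are gauge invariants
\cite{Sak1}.

Sakovich \cite{Sak2} demonstrated the use of these objects on five examples
and left three matters unsettled. A parameter that occurs in the closure
equations is non-removable, but its absence from them was only taken as a sign
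of removability. A geometric meaning of cyclic bases was expected but not
given. Finally, a parameter-free matrix $X$ represents a whole continual class
of equations, and the nonintegrability of most of them was supported by
singularity analysis only.

The general criteria known to us require integration. Marvan's cohomological
test of removability \cite{Mar2} asks for a local solution $Y$ of
$\nabla Y=\partial_\lambda X$, $\nabla_tY=\partial_\lambda T$. His test of
reducibility \cite{Mar3} asks for a local solution of a Riccati system. The
normal forms of Igonin and Manno \cite{IM} are reached by solving ordinary
differential equations. Recent work on characteristic matrices concerns the
characteristic form of ZCRs \cite{Jah} and lattice analogues of the
invariants, which give necessary conditions for equivalence \cite{Igo}.

In this paper we settle the three matters. In Section~\ref{s2}, we prove that
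the cyclic basis spans the holonomy algebra of a connection attached to the
ZCR. In Section~\ref{s3}, we show that the closure equations and the values of
the cyclic basis at one point form a complete system of invariants, and we
obtain an exact criterion of removability. These results hold for all systems
(\ref{sys}) and for ZCRs of any size and order, reducible or not.
Section~\ref{s4} illustrates them. In Section~\ref{s5}, we find all ZCRs of a
generic scalar equation of high order in a continual class and prove its
nonintegrability. In Section~\ref{s6}, we construct equations whose ZCRs are
the representations of a prescribed Lie algebra. Section~\ref{s7} closes the
paper with some remarks.

Throughout, functions are complex-analytic on a convex domain $U$ in the space
of $x,t,u^\alpha_j$, defined by conditions on finitely many coordinates.
Linear dependence is taken over the field of quotients of such functions. A
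point $a\in U$ is \emph{regular} if the constant matrices $E_i(a)$ are
linearly independent. Regular points form an open dense set.

\section{Holonomy algebra\label{s2}}

Let us find the smallest Lie algebra to which a given ZCR can be reduced by
(\ref{gau}). Denote by $V$ the linear span of the cyclic basis, so that
$\nabla V\subset V$.

First, we define covariant derivatives with respect to the variables
$u^\alpha_j$. Put
$\varphi^\alpha_j=du^\alpha_j-u^\alpha_{j+1}dx-(D^jf^\alpha)dt$. Then
$dg=(Dg)dx+(D_tg)dt+\partial g$ for any function $g$, where
\[
\partial g=\sum(\partial_{\alpha j}g)\varphi^\alpha_j,\quad
\partial_{\alpha j}=\partial/\partial u^\alpha_j.
\]
By a \emph{form} we mean a finite sum $\sum Y_{\alpha j}\varphi^\alpha_j$. The
rules $D\varphi^\alpha_j=\varphi^\alpha_{j+1}$ and
$D_t\varphi^\alpha_j=\partial(D^jf^\alpha)$ extend $D$, $D_t$, $\nabla$ and
$\nabla_t$ to forms, and $D$ and $D_t$ commute with each other and with
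$\partial$. Integration by parts gives
\begin{equation}
\partial X=\sum C_\alpha\varphi^\alpha_0+\nabla A,\quad
A=\sum A_{\alpha j}\varphi^\alpha_j. \label{dec}
\end{equation}
For a matrix $Y$, define $\delta Y$ and $\nabla_{\alpha j}Y$ by
\[
\delta Y=\partial Y-[A,Y]=\sum(\nabla_{\alpha j}Y)\varphi^\alpha_j,
\]
and put $\Theta=\partial T-\nabla_tA$. The Leibniz rule and (\ref{dec}) give
\begin{equation}
\delta\nabla Y=\nabla\delta Y-\sum[C_\alpha,Y]\varphi^\alpha_0,\quad
\delta\nabla_tY=\nabla_t\delta Y-[\Theta,Y]. \label{com}
\end{equation}
Applying $\partial$ to (\ref{zcr}), we get
$\nabla_t\partial X=\nabla\partial T$, that is,
\begin{equation}
\nabla\Theta=\sum(\nabla_tC_\alpha)\varphi^\alpha_0
+\sum C_\alpha\,\partial f^\alpha. \label{the}
\end{equation}

Second, we show that $V$ is invariant under all these derivatives. Write
$\nabla E_i=\sum_lK_{il}E_l$ and apply $\delta$. By (\ref{com}),
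\begin{equation}
\nabla\delta E_i-\sum_lK_{il}\,\delta E_l
-\sum_\alpha[C_\alpha,E_i]\varphi^\alpha_0=\sum_l(\partial K_{il})E_l.
\label{key}
\end{equation}
Suppose that $\nabla_{\alpha j}E_i\notin V$ for some $\alpha$, $i$, $j$, and
take $j$ maximal. The coefficient of $\varphi^\alpha_{j+1}$ on the left of
(\ref{key}) is congruent to $\nabla_{\alpha j}E_i$ modulo $V$, while the one
on the right lies in $V$. This contradiction proves that
$\nabla_{\alpha j}V\subset V$. The coefficient of $\varphi^\alpha_0$ in
(\ref{key}) now gives $[C_\alpha,V]\subset V$. Induction with the identity
$[\nabla Y,Z]=\nabla[Y,Z]-[Y,\nabla Z]$ then gives $[V,V]\subset V$. The same
maximal-index argument, applied to (\ref{the}), shows that the coefficients of
$\Theta$ and the matrices $\nabla_tC_\alpha$ lie in $V$. Since $\nabla_t$
commutes with $\nabla$, we have $\nabla_tV\subset V$.

Third, we consider the operators
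$\mathcal{D}_{\alpha j}=\partial_{\alpha j}-A_{\alpha j}$, $j\geq0$, acting on
columns, and put $\mathcal{D}_{\alpha,-1}=-C_\alpha$. We have
$[\partial_{\alpha0},D]=0$ and $[\partial_{\alpha j},D]=\partial_{\alpha,j-1}$
for $j\geq1$. Hence (\ref{dec}) says that
$[\mathcal{D}_{\alpha j},D-X]=\mathcal{D}_{\alpha,j-1}$ for all $j\geq0$. Fix
$\alpha$ and $\beta$, and put
$F_{ij}=[\mathcal{D}_{\alpha i},\mathcal{D}_{\beta j}]$ for $i,j\geq-1$. These
commutators are matrices, and only finitely many of them are nonzero. The
Jacobi identity and the definition give
\begin{equation}
F_{i-1,j}+F_{i,j-1}=-\nabla F_{ij},\quad
F_{i,-1}=-\nabla_{\alpha i}C_\beta,\quad i,j\geq0. \label{bia}
\end{equation}
If all $F_{ij}$ with $i+j=l+1$ lie in $V$, then those with $i+j=l$ are
congruent to $\pm F_{l+1,-1}$ modulo $V$, so they lie in $V$ too. By
descending induction, all $F_{ij}$ belong to $V$.

Fourth, we consider the connection
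\begin{equation}
\omega=X\,dx+T\,dt+A. \label{ome}
\end{equation}
It is an analytic 1-form on a convex domain in a jet space of finite order,
which we take large enough to carry the $E_i$ as well. The covariant
differential of a matrix $Y$ is $\nabla Y\,dx+\nabla_tY\,dt+\delta Y$.
Evaluating the curvature $\Omega=d\omega-\omega\wedge\omega$ on the frame
$D,D_t,\partial_{\alpha j}$, we obtain
\begin{align*}
&\Omega(D,D_t)=0,\quad\Omega(\partial_{\alpha0},D)=C_\alpha,\quad
\Omega(\partial_{\alpha j},D)=0\ \ (j\geq1),\\
&\Omega(\partial_{\alpha j},D_t)=\Theta_{\alpha j},\quad
\Omega(\partial_{\alpha i},\partial_{\beta j})=-F_{ij}.
\end{align*}
Let $a$ be a regular point. Near $a$, every analytic matrix in $V$ has
analytic coordinates in the cyclic basis, by Cramer's rule. So the second and
third steps show that $V$ is a parallel subbundle near $a$ and contains all
values of $\Omega$. They also show that the complex span $\h$ of
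$E_1(a),\ldots,E_N(a)$ is a Lie algebra.

It remains to apply the classical argument behind the Ambrose--Singer theorem
\cite{AS}. Take linear coordinates $z$ centered at $a$, and let
$\xi=\sum z_i\,\partial/\partial z_i$. Define $G$ on the whole domain by the
linear equation $\xi(G)=-G\,\omega(\xi)$ along rays, with $G(a)=I$. The
connection $\omega'=G\omega G^{-1}+(dG)G^{-1}$ satisfies $\omega'(\xi)=0$. The
Lie derivative of $\omega'$ along $\xi$ is therefore $\Omega'(\xi,\cdot\,)$,
which gives
\begin{equation}
\omega'_i(z)=\int_0^1\sum_j\tau z_j\,\Omega'_{ji}(\tau z)\,d\tau. \label{rad}
\end{equation}
Since $\omega'(\xi)=0$, the parallel subbundle $GVG^{-1}$ is constant along
rays, so it equals $\h$ near $a$. Thus $\Omega'$ takes values in $\h$ near
$a$. By (\ref{rad}) so does $\omega'$, and by analyticity this holds on the
whole domain. The matrices $X'=\omega'(D)$ and $T'=\omega'(D_t)$ are exactly
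(\ref{gau}).

Conversely, if some gauge transformation takes $X$ into a Lie algebra
$\mathfrak{k}$, it also takes all $E_i$ into $\mathfrak{k}$. We have proved
the following.

\begin{theorem}
\label{t1}The values of the cyclic basis at a regular point $a$ span a Lie
algebra $\h$ of dimension $N$. A gauge transformation, analytic on all of $U$
and equal to $I$ at $a$, brings the ZCR to a form $(X',T')$ with values in
$\h$. The ZCR is equivalent to one with values in a subalgebra
$\mathfrak{k}\subset\mathfrak{gl}_n$ if and only if $\h$ is conjugate to a
subalgebra of $\mathfrak{k}$.
\end{theorem}

The algebra $\h$ is the holonomy algebra of (\ref{ome}). Indeed, it contains
the holonomy algebra because $\omega'$ takes values in $\h$. It is contained
in the holonomy algebra because the $E_i$ are covariant derivatives of the
curvature.

\section{Equivalence and removable parameters\label{s3}}

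Now let $(\tilde X,\tilde T)$ be a second ZCR of the same system on $U$,
possibly of another size. Suppose that its characteristic matrices satisfy the
closure equations of $(X,T)$. Let $\tilde E_i$ be the matrices
$\tilde\nabla^k\tilde C_\alpha$ with the same indices as $E_i$. They may be
linearly dependent.

The block-diagonal pair $(X\oplus\tilde X,T\oplus\tilde T)$ is a ZCR. By our
assumption, its cyclic basis is $E_i\oplus\tilde E_i$, and $a$ is a regular
point for it. By Theorem~\ref{t1}, the matrices $E_i(a)\oplus\tilde E_i(a)$
span a Lie algebra. This algebra is the graph of the linear map
\begin{equation}
\rho:E_i(a)\mapsto\tilde E_i(a), \label{rho}
\end{equation}
so $\rho$ is a representation of $\h$. The gauge matrix constructed in
Section~\ref{s2} for the block-diagonal pair is $G\oplus\tilde G$, where $G$
and $\tilde G$ are constructed in the same way for the two blocks. It brings
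the pair into the graph of $\rho$. Hence
\begin{equation}
\tilde X'=\rho(X'),\quad\tilde T'=\rho(T'). \label{ind}
\end{equation}

Conversely, for any representation $\rho$ of $\h$, the formulas (\ref{ind})
define a ZCR. It satisfies the closure equations, and (\ref{rho}) returns
$\rho$. A gauge transformation of $(\tilde X,\tilde T)$ conjugates the map
(\ref{rho}) by the value of the gauge matrix at $a$, and conjugate
representations give equivalent ZCRs (\ref{ind}). This proves our main result.

\begin{theorem}
\label{t2}The equivalence classes of ZCRs of (\ref{sys}) that satisfy the
closure equations of $(X,T)$ correspond bijectively, through (\ref{rho}) and
(\ref{ind}), to the isomorphism classes of finite-dimensional representations
of $\h$. In particular, two ZCRs of the same size are equivalent if and only
if they have the same closure equations and
\begin{equation}
\tilde E_i(a)=gE_i(a)g^{-1},\quad i=1,\ldots,N, \label{con}
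\end{equation}
for one regular point $a$ and some constant matrix $g$.
\end{theorem}

Let $X$ and $T$ depend analytically on a parameter $\lambda$. We compute the
cyclic basis with $\lambda$ as an additional variable and choose a regular
point $(a,\lambda_0)$. The parameter is \emph{removable} near $\lambda_0$ if
some $G$, analytic in $\lambda$, makes (\ref{gau}) independent of $\lambda$.

If the closure equations do not contain $\lambda$, the family is equivalent to
$(\rho_\lambda(X'),\rho_\lambda(T'))$. Here $X'$, $T'$ and $\h$ are taken at
$\lambda_0$, and $\rho_\lambda$ maps $E_i(a,\lambda_0)$ to $E_i(a,\lambda)$.
The gauge matrix is analytic in $\lambda$ by its construction. So the
parameter is then removable exactly when
$\rho_\lambda=g(\lambda)\rho_{\lambda_0}g(\lambda)^{-1}$ with analytic $g$.
Putting $\partial_\lambda g=Bg$, we can write this condition as
\begin{equation}
\partial_\lambda E_i(a,\lambda)=[B(\lambda),E_i(a,\lambda)],\quad
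i=1,\ldots,N. \label{lin}
\end{equation}
For semisimple $\h$ the condition always holds. Indeed, integrate
$\rho_\lambda$ to the simply connected compact form $H$ of the group, and put
\begin{equation}
g(\lambda)=\int_H\rho_\lambda(h)\rho_{\lambda_0}(h)^{-1}dh. \label{ave}
\end{equation}
This matrix is analytic, equals $I$ at $\lambda_0$, and intertwines the two
representations.

\begin{corollary}
\label{c1}A parameter is removable near $\lambda_0$ if and only if it is
absent from the closure equations and the linear algebraic system (\ref{lin})
has an analytic solution $B(\lambda)$. If $\h$ is semisimple, the parameter is
removable if and only if it is absent from the closure equations.
\end{corollary}

The second statement covers every traceless ZCR that is not equivalent to a
block-triangular one. In that case $\h$ is traceless and acts irreducibly, by
Theorem~\ref{t1}, and so it is semisimple. In general (\ref{lin}) cannot be
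dropped. If $u$ is a conserved density, the $1\times1$ ZCR with $X=\lambda u$
has the closure equation $\nabla C=0$, but $C=\lambda$ violates (\ref{lin}).

\section{Burgers equation's Lax pairs\label{s4}}

The equation $u_t=u_2+uu_1$ has the ZCR of Cavalcante and Tenenblat \cite{CT}
with
\[
X=\frac14\begin{pmatrix}2\eta&u+2\eta\\u-2\eta&-2\eta\end{pmatrix}.
\]
For $\eta\neq0$, its cyclic basis and closure equation are \cite{Sak2}
\[
C=\frac14\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\nabla C=\frac\eta4\begin{pmatrix}-1&-1\\1&1\end{pmatrix},\quad
\nabla^2C=\frac u2\nabla C.
\]
Since $[C,\nabla C]=-\frac12\nabla C$, the matrix $B=-2C/\eta$ solves
(\ref{lin}). Thus the removability of $\eta$, first proved in \cite{Mar2},
follows from one commutator.

Another ZCR of the same equation has
\[
\tilde X=\begin{pmatrix}0&1\\\frac1{16}w^2-\frac14u_1&0\end{pmatrix},\quad
w=u+\lambda.
\]
Marvan \cite[Example 15]{Mar3} reduced it to triangular form by finding a
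local solution of a Riccati system. Differentiation alone gives
\[
\tilde C=\frac18\begin{pmatrix}-2&0\\w&2\end{pmatrix},\quad
\tilde\nabla\tilde C=\frac1{32}\begin{pmatrix}-4w&-16\\w^2&4w\end{pmatrix},
\quad\tilde\nabla^2\tilde C=\frac w2\tilde\nabla\tilde C.
\]
The holonomy algebra is two-dimensional, so the ZCR is reducible by
Theorem~\ref{t1}. At $\lambda=0$ the closure equations of the two ZCRs
coincide, and (\ref{con}) holds at $u=0$ with
\[
g^{-1}=\begin{pmatrix}\eta&1\\-\eta&1\end{pmatrix}.
\]
By Theorem~\ref{t2}, the first ZCR with any $\eta\neq0$ is equivalent to the
second one at $\lambda=0$.

Irreducibility is just as easy to test. The traceless $2\times2$ matrix $X$ of
Marvan's second-order equations \cite{Mar4} has $N=3$ \cite{Sak2}. Hence
$\h=\mathfrak{sl}_2$, and the ZCR is irreducible for all these equations and
for all their higher-order analogues found in \cite{Sak2}.

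\section{Continual classes\label{s5}}

From now on $s=1$, and we omit the index $\alpha$. The order of a function is
the largest $j$ such that it depends on $u_j$. We write
$\ell_g=\sum(\partial_jg)D^j$, a star denotes the formal adjoint, and $D$ is
replaced by $\nabla$ when an operator acts on matrices.

Let $X$ be independent of $t$, with $N\geq1$. Its closure equation can be
written as
\begin{equation}
M^*C=0,\quad M=D^N+\sum_{i<N}D^i\circ c_i. \label{clo}
\end{equation}
For any function $p$, put $f=Mp$. Integration by parts shows that $fC$ and
$D_tX-fC$ both lie in the image of $\nabla$. Hence the equation
\begin{equation}
u_t=Mp \label{cla}
\end{equation}
has a ZCR with the matrix $X$. These equations form the continual class of $X$
\cite{Sak1}. Let us find all the other ZCRs of a generic member of this class.
We work on a domain where $p$ and all $c_ip$ are analytic.

Let $b\geq0$ bound the orders of the $c_i$, and let $p$ have order
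\begin{equation}
m\geq\max(b+1,N,3). \label{thr}
\end{equation}
Then (\ref{cla}) has order $r=m+N$. Write $p_m=\partial_mp$,
$p_{m-1}=\partial_{m-1}p$, $p_{mm}=\partial_m^2p$ and $c=c_{N-1}$. We call $p$
\emph{generic} if it satisfies two conditions:
\begin{itemize}
\item[(A)] the Wronskian with respect to $u_m$ of the four functions $p_m$,
$p_{mm}$, $u_mp_{mm}$ and $Dp_m+2p_{m-1}$ is not identically zero;
\item[(B)] $\partial_m^2(p_{m-1}/p_m)$ is not identically zero.
\end{itemize}
Both conditions hold for
\begin{equation}
p=u_m^4+u_m^2+u_{m-1}, \label{exa}
\end{equation}
because the four functions then span all cubic polynomials in $u_m$. They
therefore hold whenever the Taylor coefficients of $p$ up to order five, at
one point, lie outside a proper algebraic subset.

Take any ZCR of (\ref{cla}) with generic $p$. In the rest of the derivation,
$C$, $\nabla$, $\delta$ and $F_{ij}$ refer to this ZCR, whose entries may be
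quotients of analytic functions. We must show that the matrix $q=M^*C$
vanishes. The symbol $O(l)$ stands for any form in
$\varphi_0,\ldots,\varphi_l$.

First, we linearize the determining equation for $C$. Integrating by parts in
(\ref{the}) and using the maximal-index argument, we get $\Theta=O(r-1)$ and
Marvan's equation \cite{Mar1}
\begin{equation}
\nabla_tC+\ell_f^*C=0. \label{det}
\end{equation}
We have $\ell_f=M\ell_p+Q$ with $Q=\sum_{i<N}D^i\circ p\,\ell_{c_i}$, so that
$\ell_f^*C=\ell_p^*q+Q^*C$. By (\ref{com}),
$\delta\nabla^iY=\nabla^i\delta Y+O(i-1)$. Together with (\ref{thr}), this
gives
\begin{align}
\delta q&=M^*\delta C+O(m-1),\label{dq}\\
\delta(\ell_p^*q)&=\ell_p^*\delta q+(-1)^mp_{mm}q\,\varphi_{2m}+O(2m-1),
\nonumber\\
\delta(Q^*C)&=Q^*\delta C+O(b+m),\nonumber\\
\delta\nabla_tC&=\nabla_t\delta C+O(r-1).\nonumber
\end{align}
Both $b+m$ and $r-1$ are less than $2m$. So applying $\delta$ to (\ref{det})
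yields
\begin{equation}
\nabla_t\delta C+\ell_f^*\delta C+(-1)^mp_{mm}q\,\varphi_{2m}=O(2m-1).
\label{var}
\end{equation}
Since $Q$ has order at most $r-2$, the two leading coefficients of $\ell_f$
are $p_m$ and $N\,Dp_m+p_{m-1}+cp_m$. Let $\delta C=S\varphi_k+O(k-1)$, and
recall that $D_t\varphi_j=D^j\ell_f\varphi_0$. The first two terms of
(\ref{var}) then add up to
\begin{equation}
2p_mS\,\varphi_{k+r}+O(k+r-1) \label{eve}
\end{equation}
for even $r$, and to
\begin{equation}
\Bigl(\bigl((k-m+N)Dp_m+2p_{m-1}+2cp_m\bigr)S-rp_m\nabla S\Bigr)
\varphi_{k+r-1}+O(k+r-2) \label{odd}
\end{equation}
for odd $r$. In (\ref{odd}), the two contributions of $\nabla_{k-1}C$ have
canceled.

Second, we bound the order of $\delta C$. For even $r$, (\ref{var}) and
(\ref{eve}) give $\delta C=O(m-N)$ at once. For odd $r$ we claim that
$\delta C=O(m-N+1)$. Suppose that $k>m-N+1$ and $S\neq0$. Then $k+r-1>2m$, so
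the coefficient in (\ref{odd}) vanishes:
\begin{equation}
\nabla S=\psi S,\quad r\psi=(k-m+N)\frac{Dp_m}{p_m}+2\sigma,\quad
\sigma=\frac{p_{m-1}}{p_m}+c. \label{psi}
\end{equation}
The span of $S,\nabla_tS,\nabla_t^2S,\ldots$ has a basis $\nabla_t^jS$,
$0\leq j<\nu$, and is invariant under $\nabla_t$. As
$\nabla\nabla_t^jS=\nabla_t^j(\psi S)$, it is also invariant under $\nabla$,
whose matrix is triangular with all diagonal entries equal to $\psi$. The
trace of the relation $[\nabla,\nabla_t]=0$ in this basis shows that
$\nu D_t\psi$ is a total $x$-derivative. Hence $\sigma$ is a conserved
density, and it defines a $1\times1$ ZCR of (\ref{cla}).

The characteristic of this ZCR is the variational derivative of $\sigma$. By
(B), it has order $2m$, with the leading coefficient
$S=(-1)^m\partial_m^2\sigma\neq0$. Since $2m>m-N+1$, the relation (\ref{psi})
applies to this ZCR too, now with $\psi=DS/S$. It expresses $\sigma$ as a
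linear combination of $D\log S$ and $D\log p_m$ with constant coefficients. So
the variational derivative of $\sigma$ is zero. This contradiction proves the
claim.

Third, we find how $q$ depends on $u_m$. Put $k=m-N$ for even $r$ and
$k=m-N+1$ for odd $r$. In both cases $k$ is even, $0\leq k\leq m$, and
$\delta C=O(k)$. Put $S=\nabla_kC$, which may now be zero. Descending
induction in (\ref{bia}) gives
\[
F_{ij}=0\ \ (i+j\geq k),\qquad F_{ij}=\pm S\ \ (i+j=k-1).
\]
In the Jacobi identity
$[\mathcal{D}_l,F_{ij}]+[\mathcal{D}_i,F_{jl}]+[\mathcal{D}_j,F_{li}]=0$, take
$i=k/2-1$, $j=k/2$ and $l>k/2$. The last two terms vanish, so $\nabla_lS=0$.
Since $m\geq3$, this holds for $l=m$ and $l=m-1$. By (\ref{com}),
\[
\nabla_m\nabla S=\nabla\nabla_mS+\nabla_{m-1}S=0.
\]
For odd $r$ we have $k\geq2$, and we also need
\[
\nabla_m\nabla_{k-1}C=\nabla_{k-1}\nabla_mC+[F_{m,k-1},C]=0.
\]
Here $F_{m,k-1}=0$, and $\nabla_mC=0$ unless $k=m$, in which case the first
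term is $\nabla_{m-1}S=0$. The coefficient of $\varphi_m$ in (\ref{dq}) is
\begin{equation}
\nabla_mq=\begin{cases}(-1)^NS,&r\text{ even},\\
(-1)^N(N\nabla S+\nabla_{k-1}C-cS),&r\text{ odd}.\end{cases} \label{qm}
\end{equation}
As $\partial_mc=0$, we get $\nabla_m^2q=0$. Thus $q=q_0+u_mq_1$, where
$q_1=\nabla_mq$ and $q_0=q-u_mq_1$ are both annihilated by $\nabla_m$.

Fourth, we take the coefficient of $\varphi_{2m}$ in (\ref{var}). For even and
odd $r$, respectively, it gives
\begin{align}
&2p_mS+(-1)^mp_{mm}(q_0+u_mq_1)=0,\label{fie}\\
&p_m(2cS-r\nabla S)+(Dp_m+2p_{m-1})S+(-1)^mp_{mm}(q_0+u_mq_1)=0.\nonumber
\end{align}
Each is a linear relation between the four functions of (A), with matrix
coefficients annihilated by $\nabla_m$. Applying $\nabla_m$ three times and
using (A), we conclude that all these coefficients vanish. Hence $q=0$, and
Theorem~\ref{t2} describes all ZCRs of (\ref{cla}).

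Two consequences are immediate. Conservation laws are $1\times1$ ZCRs, so they
correspond to the characters of the holonomy algebra $\h$ of $X$. Next, a
family of ZCRs with semisimple holonomy algebras comes from representations
$\rho_\lambda$ that vanish on the radical of $\h$. Its parameter is therefore
removed by (\ref{ave}), applied to the semisimple quotient of $\h$.

Finally, suppose that (\ref{cla}) has a generalized symmetry $h$ of order
$l>r$. We use the standard argument of the symmetry approach \cite{MSS}. The
operator $R=\ell_h$ satisfies $D_tR=[\ell_f,R]$ up to terms of order at most
$r$. Its leading coefficient is therefore $p_m^{l/r}$ times a function of $t$.
The formal series $R^{-1/l}$ satisfies the same equation up to terms of order
at most $r-l-1\leq-2$. The residue of a commutator is a total derivative, so
the residue $\varrho=g(t)p_m^{-1/r}$, $g\neq0$, of this series is a conserved
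density.

By what we have just proved, the variational derivative $\gamma$ of $\varrho$
satisfies $M^*\gamma=0$. If $\partial_m^2\varrho\neq0$, then $\gamma$ has
order $2m$ and $M^*\gamma$ has order $2m+N$, which is impossible. So
$p_m=(\mu u_m+\kappa)^{-r}$, with $\mu$ and $\kappa$ independent of $u_m$.
Then $(\mu u_m+\kappa)p_{mm}+r\mu p_m=0$, contrary to (A). We have obtained
the following result.

\begin{theorem}
\label{t3}Let $p$ be generic and satisfy (\ref{thr}). Then the equivalence
classes of all ZCRs of $u_t=Mp$, of any size and order, correspond bijectively
to the isomorphism classes of finite-dimensional representations of the
holonomy algebra $\h$ of $X$. The equation has exactly $\dim\h/[\h,\h]$
independent conservation laws. It has no generalized symmetry of order greater
than its own, and no family of ZCRs with semisimple holonomy algebras and a
non-removable parameter.
\end{theorem}

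For even $r$, the description of ZCRs needs less than (A) and (B). By
(\ref{qm}), the relation (\ref{fie}) reads $2p_m\nabla_mq+p_{mm}q=0$. Applying
$\nabla_m$ gives $3p_{mm}\nabla_mq+(\partial_mp_{mm})q=0$. Hence $q=0$ unless
$2p_m\partial_mp_{mm}=3p_{mm}^2$, that is, unless $p$ is a fractional-linear
function of $u_m$.

Theorem~\ref{t3} applies to the extension \cite{Sak2} of Marvan's class, where
$N=b=3$, in every order $r\geq7$. It applies to the class
$u_t=D(D+\frac12u)p$ of the first ZCR of Section~\ref{s4} in every order
$r\geq5$. For example,
\[
u_t=D\bigl(D+\tfrac12u\bigr)\bigl(u_3^4+u_3^2+u_2\bigr)
\]
shares that matrix $X$ with the Burgers equation, but it has only one
conservation law and no symmetries of order above five.

\section{Prescribed Lie algebras\label{s6}}

Let $\mathfrak{g}$ be any complex Lie algebra of dimension $N\geq1$. By Ado's
theorem, we may take it to be a matrix algebra with a basis $e_1,\ldots,e_N$.
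Put
\[
X=ue_1+u^2e_2+\cdots+u^Ne_N.
\]
With $T=0$, this is a ZCR of $u_t=0$, so Section~\ref{s2} applies. Here $A=0$
and $\nabla_0=\partial/\partial u$. Therefore $V$ contains all the derivatives
$\partial^jC/\partial u^j$, and these span $\mathfrak{g}$. Thus the cyclic
basis is $N$-dimensional and $\h=\mathfrak{g}$.

The matrix $\nabla^jC$ is polynomial and has order at most $j$. By Cramer's
rule, $c_i=\Delta_i/\Delta$ in (\ref{clo}), where $\Delta$ and $\Delta_i$ are
polynomials of orders at most $N-1$ and $N$, respectively. For any $m\geq N+2$,
take
\[
p=\Delta\cdot(u_m^4+u_m^2+u_{m-1}).
\]
Then (\ref{thr}) holds, and $Mp$ and the corresponding matrix $T$ are
polynomial. Since $\Delta$ has order at most $m-2$, the ratio $p_{m-1}/p_m$ is
the same as for (\ref{exa}), and the Wronskian in (A) is multiplied by
$\Delta^4$. So $p$ is generic, and Theorem~\ref{t3} gives our last result.

\begin{theorem}
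\label{t4}For every complex Lie algebra $\mathfrak{g}$ of dimension $N\geq1$
and every $r\geq2N+2$, there is a polynomial equation
$u_t=f(u,u_1,\ldots,u_r)$ of order $r$ whose ZCRs, up to equivalence,
correspond bijectively to the isomorphism classes of finite-dimensional
representations of $\mathfrak{g}$.
\end{theorem}

\section{Conclusion\label{s7}}

The cyclic basis is a moving basis of the holonomy algebra, and the closure
equations retain all the information about a ZCR except the choice of a matrix
representation. The operator pencils from which recursion operators were
derived in \cite{Sak2} are adjoint to the closure equations. By
Theorem~\ref{t2}, such a pencil therefore determines the Lax pair that it came
from, up to equivalence and this choice.

Theorems~\ref{t1} and \ref{t2} put no condition on the functions $f^\alpha$,
so they apply to every system that can be written in evolutionary form. The
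radial gauge used in their proof is classical, and a gauge of the same kind
underlies the normal forms of \cite{IM}. The new point is that the
$x$-derivatives of the characteristic matrices already exhaust the holonomy,
so that the outcome of the integration is known in advance.

Igonin and Manno \cite{IM} attach to a given equation Lie algebras whose
representations classify its ZCRs. Theorem~\ref{t4} solves the inverse problem
for ZCRs and finite-dimensional algebras. It is a non-Abelian counterpart of
the inverse problem on conservation laws \cite{PB}, with the added requirement
that the equation have no ZCRs besides the prescribed ones.

Theorem~\ref{t3} concerns scalar equations and matrix ZCRs. We have not
treated continual classes of systems or nonlinear pseudopotentials, and we do
not claim that the bounds (\ref{thr}) and $r\geq2N+2$ are optimal. Some
restriction on $p$ is necessary, since continual classes can contain
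integrable equations, such as the members of the Burgers hierarchy.

\end{document}
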